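\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\Gg{{\mathfrak{g}}}
\def\Gh{{\mathfrak{h}}}
\def\Gn{{\mathfrak{n}}}
\def\BA{{\mathbb{A}}}
\def\BC{{\mathbb{C}}}
\def\BF{{\mathbb{F}}}
\def\BQ{{\mathbb{Q}}}
\def\BZ{{\mathbb{Z}}}
\def\tA{{\tilde{\BA}}}
\def\hA{{\widehat{A}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[The Weyl-Kac formula for quantum groups]
{A short proof of the Weyl-Kac formula for quantum groups away from roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Tanisaki's theorem that, for the quantum group of a symmetrizable Kac-Moody algebra over any field and at any parameter which is not a root of unity, the Drinfeld pairing is non-degenerate and every integrable highest weight module has the Weyl-Kac character.
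The proof uses neither the quantum Casimir operator nor the braid group action.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gg$ be a symmetrizable Kac-Moody algebra.
Its integrable highest weight modules have the Weyl-Kac character (Kac \cite{K}), and one wants to know that this character survives quantization.
Let $K$ be a field, let $z\in K^\times$ be of infinite order, and let $U_z$ be the quantized enveloping algebra of $\Gg$ over $K$ at $q=z$.

Lusztig \cite{L0} treated transcendental $z$ in characteristic zero, and Andersen, Polo and Wen \cite{APW} treated finite type.
For $K=\BC$ there is an approach through the BGG resolution of Heckenberger and Kolb \cite{HK} (see also \cite[Remark 4.14]{ARS}).
The general case, together with the non-degeneracy of the Drinfeld pairing, is due to Tanisaki \cite{T}, who also surveys the earlier work in affine type.
He divides $U_z$ by the radical of the pairing and constructs the quantum Casimir operator of the quotient.
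Using integral forms of Lusztig's braid group symmetries and their compatibility with the pairing, he shows that the denominator of the quotient is skew invariant.
He then repeats Kac's proof of the character formula and compares the outcome with the classical denominator identity.

In this paper we deduce both of his results (Theorems \ref{thm1} and \ref{thm2}) from one fact about the algebra $A$ defined over $K$ by the quantum Serre relations: a homogeneous element $x$ of degree $\gamma=\sum_im_i\alpha_i\ne0$ which is killed by all the left skew derivations is zero.
Indeed, a counterexample of least height is skew primitive.
Computing the square of the antipode on it in two ways gives $(\gamma,\gamma)=\sum_im_i(\alpha_i,\alpha_i)>0$, while a rank one calculation gives $(\alpha_i,\gamma)\leqq0$ for all $i$.
For the Dynkin diagram of $\Gg$ this fact is the non-degeneracy of the pairing.
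For the diagram with one more vertex it says that the largest integrable module of a given highest weight is irreducible.
Under specialization the weight multiplicities of the largest module can only increase, and those of the irreducible module can only decrease.
Hence they do not change, and we may read them off at $q=1$.

Thus the quotient algebra, the quantum Casimir operator, the braid group action and the repetition of Kac's argument all disappear.
We also do not use the freeness of Lusztig's integral form, or the known case of generic $q$.
Beyond the standard identities behind the definitions of the coproduct and the pairing, we quote only the Gabber-Kac and Weyl-Kac theorems for the complex Lie algebra $\Gg$.
They enter once, to evaluate the character at $q=1$.
The proof in \cite{T} rests on the classical theory as well, through the denominator identity and the formula for the graded dimension of $U^-$.

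Several of the ideas have earlier sources.
Playing a quadratic equation for $\gamma$ against the inequalities $(\alpha_i,\gamma)\leqq0$ is the strategy of Gabber and Kac \cite{GK}; for Lie algebras the rank one step can be found in the present form in \cite[Lemma 2.1]{CSY}.
Our quadratic equation says that the full twist braid acts trivially in degree $\gamma$, a condition which Fang \cite{F1}, \cite{F2} connected with the relations of Nichols algebras by calculations in the braid group algebra.
Lemma \ref{lem:nil} is an elementary part of \cite[Section 38.1]{Lbook}.
The realization of irreducible modules in an algebra with one more generator is due to Rosso (see \cite{R} and the account in \cite{F3}), and the comparison with $q=1$ goes back to \cite{L0}.
Our contribution is to obtain the quadratic equation directly from the antipode, and to combine these ideas into a proof which works for all $K$ and $z$ at once.

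\section{Quantized enveloping algebras}

We use the setting of \cite{T}.
A Cartan datum is a finite set $I$ with a symmetric bilinear form on $Q=\bigoplus_{i\in I}\BZ\alpha_i$ such that
\[
d_i=(\alpha_i,\alpha_i)/2\in\BZ_{>0},\qquad
a_{ij}=(\alpha_i,\alpha_j)/d_i\in\BZ_{\leqq0}\quad(i\ne j).
\]
Set $a_{ii}=2$ and $Q^+=\sum_i\BZ_{\geqq0}\alpha_i$.
The height of $\sum_im_i\alpha_i$ is $\sum_im_i$.

We realize the $\alpha_i$ as linearly independent linear forms on a finite-dimensional $\BQ$-vector space $\Gh$, and take linearly independent $h_i\in\Gh$ with $\langle\alpha_j,h_i\rangle=a_{ij}$.
Let $\Gh_\BZ$ be a $\BZ$-form of $\Gh$ which contains the $d_ih_i$ and on which the $\alpha_i$ are integral.
Let $P\subset\Gh^*$ be the dual lattice, and $P^+$ the set of $\lambda\in P$ with $\langle\lambda,h_i\rangle\in\BZ_{\geqq0}$ for all $i$.
The Weyl group $W$ has the twisted action $s_i\circ\lambda=\lambda-(\langle\lambda,h_i\rangle+1)\alpha_i$.
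Let $\Gg$ be the complex Kac-Moody algebra of $(a_{ij})$, with set of positive roots $\Delta^+$.
Using formal exponentials $e(\mu)$ we set
\[
D=\prod_{\alpha\in\Delta^+}(1-e(-\alpha))^{\dim\Gg_\alpha}.
\]

Set $\BA=\BZ[q,q^{-1}]$, $\BF=\BQ(q)$, $q_i=q^{d_i}$, and $[n]_x=(x^n-x^{-n})/(x-x^{-1})\in\BZ[x,x^{-1}]$ for $n\in\BZ$.
With the corresponding Gaussian binomial coefficients, the Serre elements of the free algebra $\BA\langle\theta_i\mid i\in I\rangle$ are
\[
\sigma_{ij}=\sum_{r+s=1-a_{ij}}(-1)^s
\begin{bmatrix}1-a_{ij}\\ s\end{bmatrix}_{q_i}
\theta_i^r\theta_j\theta_i^s\qquad(i\ne j).
\]
The $\BF$-algebra $U$ has generators $k_h$, $e_i$, $f_i$ ($h\in\Gh_\BZ$, $i\in I$) and relations
\begin{gather*}
k_0=1,\qquad k_hk_{h'}=k_{h+h'},\\
k_he_ik_{-h}=q^{\langle\alpha_i,h\rangle}e_i,\qquad
k_hf_ik_{-h}=q^{-\langle\alpha_i,h\rangle}f_i,\\
e_if_j-f_je_i=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},\qquad
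\sigma_{ij}(e)=\sigma_{ij}(f)=0,
\end{gather*}
where $k_i=k_{d_ih_i}$.
For $\gamma=\sum_im_i\alpha_i\in Q$ we write $k_\gamma=\prod_ik_i^{m_i}$.
The coproduct of $U$ is given by $\Delta(k_h)=k_h\otimes k_h$, $\Delta(e_i)=e_i\otimes1+k_i\otimes e_i$ and $\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i$.

Unless we say otherwise, $K$ is any field and $z\in K^\times$ is not a root of $1$.
Set $z_i=z^{d_i}$ and $\tA=\BA[(q^n-1)^{-1}\mid n>0]$.
Let $U_\tA$ be the $\tA$-subalgebra of $U$ generated by the $k_h$, $e_i$, $f_i$.
It contains the divided powers, so
\[
U_z=K\otimes_\tA U_\tA\qquad(q\mapsto z)
\]
is the specialization of Lusztig's form.
The $e_i$ and the $f_i$ generate subalgebras $U_z^\pm=\bigoplus_{\gamma\in Q^+}U^\pm_{z,\pm\gamma}$.
The involution $e_i\leftrightarrow f_i$, $k_h\mapsto k_{-h}$ shows that
\begin{equation}\label{eq:dim}
\dim U^+_{z,\gamma}=\dim U^-_{z,-\gamma}<\infty.
\end{equation}
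The Drinfeld pairing $\tau$ is a $K$-valued pairing between the Hopf subalgebras $\sum_{\gamma\in Q}U_z^+k_\gamma$ and $\sum_{\gamma\in Q}U_z^-k_\gamma$.
We need only the following formal properties, in which $x\in U_z^+$ and $y,y'\in U_z^-$:
\begin{equation}\label{eq:tau}
\begin{gathered}
\tau(x,yy')=(\tau\otimes\tau)(\Delta(x),y\otimes y'),\qquad
\tau(xk_\gamma,y)=\tau(x,y),\\
\tau(1,1)=1,\qquad\tau(e_i,f_i)=-(z_i-z_i^{-1})^{-1},\\
\tau(U^+_{z,\gamma},U^-_{z,-\delta})=0\quad(\gamma\ne\delta).
\end{gathered}
\end{equation}

For a $U_z$-module $V$ and $\mu\in P$ let $V_\mu$ be the subspace on which each $k_h$ acts by $z^{\langle\mu,h\rangle}$.
The sum of the $V_\mu$ is direct since $z$ is not a root of $1$.
We call $V$ a highest weight module with highest weight $\lambda$ if it is generated by a non-zero $v\in V_\lambda$ killed by all $e_i$.
Its character is $\ch(V)=\sum_\mu\dim V_\mu\,e(\mu)$, and it is integrable if the $e_i$ and $f_i$ act locally nilpotently.

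\section{The Serre algebra}\label{sec:A}

This section depends only on the Cartan datum and on $(K,z)$.
Let $F=K\langle\theta_i\mid i\in I\rangle$ be the free algebra, graded by $|\theta_i|=\alpha_i$.
Regard the $\sigma_{ij}$ as elements of $F$ via $q\mapsto z$, and set
\[
A=F\Big/\sum_{i\ne j}F\sigma_{ij}F=\bigoplus_{\gamma\in Q^+}A_\gamma.
\]
Components of degree outside $Q^+$ are understood to be zero.

Let $H=\bigoplus_{\gamma\in Q}Ak_\gamma$ be the semidirect product of $A$ with the group algebra of $Q$, where $k_\gamma xk_\gamma^{-1}=z^{(\gamma,|x|)}x$ for homogeneous $x\in A$.
Write $k_i=k_{\alpha_i}$.
Then $H$ is a Hopf algebra, in which the $k_\gamma$ are group-like and
\[
\Delta(\theta_i)=\theta_i\otimes1+k_i\otimes\theta_i,\qquad
\varepsilon(\theta_i)=0,\qquad S(\theta_i)=-k_i^{-1}\theta_i.
\]
The reason is the same as for $U$: before the Serre relations are imposed one has $\Delta(\sigma_{ij})=\sigma_{ij}\otimes1+k_{|\sigma_{ij}|}\otimes\sigma_{ij}$.
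This is a $q$-binomial identity over $\BA$ (see \cite[Lemma 4.10]{J}, \cite[Appendix]{AS}).

For $x\in A_\gamma$ we can write
\[
\Delta(x)=\sum_{\beta+\delta=\gamma}\Delta_{\beta,\delta}(x)\,(k_\delta\otimes1),
\qquad\Delta_{\beta,\delta}(x)\in A_\beta\otimes A_\delta,
\]
with $\Delta_{\gamma,0}(x)=x\otimes1$ and $\Delta_{0,\gamma}(x)=1\otimes x$.
Define linear operators $\partial_i$, $\partial_i'$ on $A$ by
\[
\Delta_{\alpha_i,\gamma-\alpha_i}(x)=\theta_i\otimes\partial_ix,\qquad
\Delta_{\gamma-\alpha_i,\alpha_i}(x)=\partial'_ix\otimes\theta_i.
\]
Then $\partial_i\theta_j=\partial'_i\theta_j=\delta_{ij}$.
Since $\Delta$ is multiplicative, for homogeneous $x,y$ we have
\begin{equation}\label{eq:Leib}
\begin{aligned}
\partial_i(xy)&=\partial_i(x)y+z^{(\alpha_i,|x|)}x\partial_i(y),\\
\partial'_i(xy)&=z^{(\alpha_i,|y|)}\partial'_i(x)y+x\partial'_i(y).
\end{aligned}
\end{equation}

The algebra $H$ acts on itself by $\ad(u)x=\sum u_{(0)}xS(u_{(1)})$, where $\Delta(u)=\sum u_{(0)}\otimes u_{(1)}$.
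The operator $\ad_i=\ad(\theta_i)$ preserves $A$, and for homogeneous $x,y\in A$ we have
\begin{align}
\label{eq:ad}
\ad_ix&=\theta_ix-z^{(\alpha_i,|x|)}x\theta_i,\\
\label{eq:adLeib}
\ad_i(xy)&=\ad_i(x)y+z^{(\alpha_i,|x|)}x\ad_i(y).
\end{align}
By the $q$-binomial theorem the relation $\sigma_{ij}=0$ reads $\ad_i^{1-a_{ij}}\theta_j=0$.
Applying \eqref{eq:Leib} to \eqref{eq:ad} we get
\begin{align}
\label{eq:comm}
\partial_i\ad_jx&=z^{(\alpha_i,\alpha_j)}\ad_j\partial_ix
+\delta_{ij}\bigl(1-z^{2(\alpha_i,|x|)}\bigr)x,\\
\label{eq:comm2}
\partial'_i\ad_ix&=\theta_i\partial'_i(x)-z^{(\alpha_i,|x|+\alpha_i)}\partial'_i(x)\theta_i.
\end{align}

\begin{lemma}\label{lem:nil}
If $x\in A$ and $\partial'_ix=0$, then $\ad_i^nx=0$ for large $n$.
\end{lemma}
\begin{proof}
Let $B$ be the graded subspace of elements of $\ker\partial'_i$ which are killed by a power of $\ad_i$.
It is a subalgebra by \eqref{eq:Leib} and \eqref{eq:adLeib}, it is $\ad_i$-stable by \eqref{eq:comm2}, and it contains $\theta_j$ for $j\ne i$ by the Serre relations.
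By \eqref{eq:ad} we have $\theta_iB\subset B+B\theta_i$.
Hence $\sum_nB\theta_i^n$ is a left ideal containing $1$, and so equals $A$.
Write $x=\sum_{n=0}^lb_n\theta_i^n$ with $b_n\in B$ and $l$ minimal.
For $b\in B$ and $n>0$ we have
\[
\partial'_i(b\theta_i^n)=(1+z_i^2+\dots+z_i^{2(n-1)})\,b\theta_i^{n-1}.
\]
Thus $(\partial'_i)^lx=cb_l$ with $c\in K^\times$.
If $l>0$ this gives $b_l=0$, contrary to minimality.
Hence $x\in B$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\gamma\in Q^+\setminus\{0\}$ and $x\in A_\gamma$.
If $\partial_ix=0$ for all $i\in I$, then $x=0$.
\end{proposition}
\begin{proof}
Take a counterexample $x$ with $\gamma=\sum_im_i\alpha_i$ of least height.
This height is at least $2$, since $\partial_i\theta_i=1$.
Coassociativity gives
\[
(\partial_i\otimes1)\Delta_{\beta,\delta}(x)=\Delta_{\beta-\alpha_i,\delta}(\partial_ix)=0
\qquad(i\in I,\ \beta+\delta=\gamma).
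\]
If $\beta,\delta\in Q^+$ are both non-zero, the $\partial_i$ have no common kernel on $A_\beta$ by minimality, so $\Delta_{\beta,\delta}(x)=0$.
Therefore
\begin{equation}\label{eq:prim}
\Delta(x)=x\otimes1+k_\gamma\otimes x.
\end{equation}

It follows that $S(x)=-k_\gamma^{-1}x$, and hence $S^2(x)=k_\gamma^{-1}xk_\gamma=z^{-(\gamma,\gamma)}x$.
On the other hand $S^2$ is an algebra homomorphism with $S^2(\theta_i)=z^{-(\alpha_i,\alpha_i)}\theta_i$.
As $z$ is not a root of $1$, we conclude that
\begin{equation}\label{eq:pos}
(\gamma,\gamma)=\sum_im_i(\alpha_i,\alpha_i)>0.
\end{equation}

Now fix $i\in I$.
From $\partial_ix=0$ and \eqref{eq:comm} we get, by induction on $n\geqq0$,
\[
\partial_i\ad_i^{n+1}x=(1+z_i^2+\dots+z_i^{2n})
\bigl(1-z^{2(\alpha_i,\gamma)}z_i^{2n}\bigr)\ad_i^nx.
\]
We have $\partial'_ix=0$ by \eqref{eq:prim}, since $\gamma\ne\alpha_i$.
So by Lemma \ref{lem:nil} there is $n\geqq0$ with $\ad_i^nx\ne0$ and $\ad_i^{n+1}x=0$.
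For this $n$ the last formula forces $(\alpha_i,\gamma)=-nd_i\leqq0$.
Hence $(\gamma,\gamma)=\sum_im_i(\alpha_i,\gamma)\leqq0$, which contradicts \eqref{eq:pos}.
\end{proof}

\section{The enlarged algebra}

Fix $\lambda\in P^+$ and set $n_i=\langle\lambda,h_i\rangle$.
Define linear operators $E_i$ of degree $-\alpha_i$ on the free algebra $F$ by $E_i1=0$ and
\begin{equation}\label{eq:E}
E_i(\theta_jy)=\theta_jE_iy+\delta_{ij}[\langle\lambda-\gamma,h_i\rangle]_{z_i}\,y
\qquad(y\in F_\gamma).
\end{equation}
They imitate the action of the $e_i$ on a highest weight module.
We consider two graded subspaces of $F$.
The first is the left ideal
\[
N=\sum_{i\ne j}F\sigma_{ij}F+\sum_iF\theta_i^{n_i+1}.
\]
The second is $R=\bigoplus_\gamma R_\gamma$, where $R_0=0$ and, for $\gamma\ne0$, $R_\gamma$ is the common kernel of the maps
\[
E_{i_1}\cdots E_{i_l}:F_\gamma\to F_0=K\qquad(\alpha_{i_1}+\dots+\alpha_{i_l}=\gamma).
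\]
In other words, $R$ is the largest graded subspace which is stable under the $E_i$ and does not contain $1$.

\begin{proposition}\label{prop:NR}
We have $N=R$.
\end{proposition}
\begin{proof}
Enlarge the Cartan datum to $I\sqcup\{\infty\}$ by
\[
(\alpha_\infty,\alpha_\infty)=2,\qquad(\alpha_i,\alpha_\infty)=-d_in_i\quad(i\in I).
\]
This is again a Cartan datum, with $a_{i\infty}=-n_i$ and $a_{\infty i}=-d_in_i$.
Let $\hA$ be its Serre algebra, as in Section \ref{sec:A}.
The letters $i,j$ still denote elements of $I$.
Define $\psi:F\to\hA$ by $\psi(y)=\ad(y)\theta_\infty$, that is,
\[
\psi(1)=\theta_\infty,\qquad\psi(\theta_jy)=\ad_j\psi(y).
\]
It maps $F_\gamma$ to $\hA_{\alpha_\infty+\gamma}$.
We show that $R$ and $N$ are both equal to $\ker\psi$.

(i) $R=\ker\psi$.
Set $c_i(\gamma)=(z_i-z_i^{-1})z^{(\alpha_i,\alpha_\infty+\gamma-\alpha_i)}\in K^\times$.
Since $(\alpha_i,\alpha_\infty+\gamma)=-d_i\langle\lambda-\gamma,h_i\rangle$, we have
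\[
z^{(\alpha_i,\alpha_j)}c_i(\gamma)=c_i(\gamma+\alpha_j),\qquad
1-z^{2(\alpha_i,\alpha_\infty+\gamma)}=c_i(\gamma+\alpha_i)[\langle\lambda-\gamma,h_i\rangle]_{z_i}.
\]
Comparing \eqref{eq:comm} with \eqref{eq:E}, we obtain by induction on the height
\begin{equation}\label{eq:inter}
\partial_i\psi(y)=c_i(\gamma)\,\psi(E_iy)\qquad(y\in F_\gamma).
\end{equation}
Hence $\ker\psi$ is stable under the $E_i$.
It is graded and does not contain $1$, so $\ker\psi\subset R$.

Conversely, we prove $\psi(R_\gamma)=0$ by induction on the height.
Let $\gamma\ne0$ and $y\in R_\gamma$.
By \eqref{eq:inter} and the induction hypothesis, $\partial_i\psi(y)=0$ for $i\in I$.
We also have $\partial_\infty\psi(y)=0$, because $\partial_\infty$ commutes with each $\ad_j$ up to a scalar by \eqref{eq:comm}, and $\ad_j\partial_\infty\theta_\infty=\ad_j1=0$.
Thus $\psi(y)=0$ by Proposition \ref{prop:key} applied to $\hA$.

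(ii) $N=\ker\psi$.
We have $\ad(\sigma_{ij})=0$, and $\ad_i^{n_i+1}\theta_\infty=0$ is a Serre relation of $\hA$.
Hence $N\subset\ker\psi$.

For the converse write $\bar y$ for the class of $y$ in $F/N$.
Let the generators of $\hA$ act on $M=Ku\oplus F/N$, where $u$ is a new basis vector, by
\[
\theta_iu=0,\qquad\theta_i\bar y=\overline{\theta_iy},\qquad
\theta_\infty u=\bar1,\qquad\theta_\infty\bar y=0.
\]
The $\sigma_{ij}$ act by zero.
The element $\sigma_{i\infty}$ kills $F/N$ and sends $u$ to $\theta_i^{n_i+1}\bar1=0$.
If $n_i=0$, then $\sigma_{\infty i}=-\sigma_{i\infty}$.
If $n_i>0$, then every monomial of $\sigma_{\infty i}$ contains $\theta_\infty$ at least twice, and so acts by zero.
Hence $M$ is an $\hA$-module.
From \eqref{eq:ad} and $\theta_ju=0$ we get $\psi(\theta_jy)u=\theta_j\psi(y)u$, so that $\psi(y)u=\bar y$ for all $y\in F$.
Thus $\ker\psi\subset N$.
\end{proof}

\section{Main results}

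We recall the classical facts that we need.
Let $L$ be an irreducible highest weight $\Gg$-module whose highest weight takes the value $n_i$ on the $i$-th simple coroot.
The enveloping algebra $U(\Gn^-)$ of the negative part of $\Gg$ is defined by the Serre relations \cite[Theorem 9.11]{K}, and
\begin{equation}\label{eq:L}
L\cong U(\Gn^-)\Big/\sum_iU(\Gn^-)f_i^{n_i+1}
\end{equation}
by \cite[Corollary 10.4]{K}.
Let $\ell_\gamma$ be the dimension of the weight space of $L$ lying $\gamma$ below the highest weight.
The Weyl-Kac formula \cite[Theorem 10.4]{K} states that
\begin{equation}\label{eq:WK}
\sum_{\gamma\in Q^+}\ell_\gamma\,e(-\gamma)
=D^{-1}\sum_{w\in W}\operatorname{sgn}(w)\,e(w\circ\lambda-\lambda).
\end{equation}
Both sides depend only on $(a_{ij})$ and the $n_i$, and not on the choice of $\Gh$.

\begin{proposition}\label{prop:dim}
We have $\dim F_\gamma/N_\gamma=\ell_\gamma$ for all $\gamma\in Q^+$.
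\end{proposition}
\begin{proof}
The definitions of $F$, $E_i$, $N$, $R$ make sense for every field $K'$ and every $z'\in K'^\times$, roots of $1$ included.
In the basis of monomials, $N_\gamma(K',z')$ is the image and $R_\gamma(K',z')$ is the kernel of the specializations at $q=z'$ of two fixed finite matrices over $\BA$.
The rank of a matrix cannot increase under specialization.
Using Proposition \ref{prop:NR} for $(\BF,q)$ we get
\[
\dim N_\gamma(K',z')\leqq\dim N_\gamma(\BF,q)=\dim R_\gamma(\BF,q)\leqq\dim R_\gamma(K',z').
\]
Hence $\dim F_\gamma/N_\gamma$ takes the same value at all pairs $(K',z')$ for which $N=R$.
By Proposition \ref{prop:NR}, $(K,z)$ is such a pair.

So is $(\BC,1)$.
Indeed, for this pair $\theta_i\mapsto f_i$ gives a surjection $F\to L$ which intertwines $E_i$ with $e_i$, and whose kernel is $N$ by \eqref{eq:L}.
Thus $N\subset R$.
Since $L$ is irreducible, no non-zero vector below its highest weight is killed by all $e_i$, so $R$ maps to zero by induction on the height.
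Therefore the common value is $\ell_\gamma$.
\end{proof}

\begin{theorem}\label{thm1}
For every $\gamma\in Q^+$ the restriction of $\tau$ to $U^+_{z,\gamma}\times U^-_{z,-\gamma}$ is non-degenerate.
\end{theorem}
\begin{proof}
The Hopf algebra homomorphism $\varphi:H\to U_z$ given by $\theta_i\mapsto e_i$, $k_\delta\mapsto k_\delta$ maps $A_\gamma$ onto $U^+_{z,\gamma}$.
By \eqref{eq:dim} it suffices to show that if $x\in A_\gamma$ and $\tau(\varphi(x),U_z^-)=0$, then $x=0$.
This is clear for $\gamma=0$.
In general \eqref{eq:tau} gives
\[
0=\tau(\varphi(x),f_iy)=\tau(e_i,f_i)\,\tau(\varphi(\partial_ix),y)\qquad(y\in U_z^-).
\]
By induction on the height $\partial_ix=0$ for all $i$, and so $x=0$ by Proposition \ref{prop:key}.
\end{proof}

\begin{theorem}\label{thm2}
Every integrable highest weight $U_z$-module $V$ with highest weight $\lambda\in P^+$ satisfies
\[
\ch(V)=D^{-1}\sum_{w\in W}\operatorname{sgn}(w)\,e(w\circ\lambda).
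\]
\end{theorem}
\begin{proof}
Let $v$ be a highest weight vector, and define $\pi:F\to V$ by $\pi(\theta_{i_1}\cdots\theta_{i_l})=f_{i_1}\cdots f_{i_l}v$.
The relations of $U_z$ give $\pi(F_\gamma)\subset V_{\lambda-\gamma}$ and $e_i\pi=\pi E_i$.
Hence the image of $\pi$ is a submodule, so that $\pi$ is surjective, and $\ker\pi\subset R$.

Take $n\geqq0$ maximal with $f_i^nv\ne0$.
Then
\[
0=e_if_i^{n+1}v=[n+1]_{z_i}[n_i-n]_{z_i}f_i^nv,
\]
so $n=n_i$.
Together with the Serre relations this gives $N\subset\ker\pi$.
By Proposition \ref{prop:NR} we have $\ker\pi=N$.
Hence $\dim V_{\lambda-\gamma}=\ell_\gamma$ by Proposition \ref{prop:dim}, and the theorem follows from \eqref{eq:WK}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm1} also shows that $A\cong U_z^+$, so the Serre relations are defining relations for $U_z^+$ over $K$.
The equality $\ker\pi=R$ shows that $V$ is irreducible.
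Neither these two facts nor Theorem \ref{thm1} depends on \eqref{eq:L} or \eqref{eq:WK}.
The two further statements in \cite[Section 5]{T}, on complete reducibility and on the determinant of the pairing, are obtained there as consequences of Theorem \ref{thm1}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APW}
H. H. Andersen, P. Polo, K. Wen,
\emph{Representations of quantum algebras},
Invent. Math. \textbf{104} (1991), 1--59.

\bibitem{ARS}
N. Andruskiewitsch, D. Radford, H.-J. Schneider,
\emph{Complete reducibility theorems for modules over pointed Hopf algebras},
J. Algebra \textbf{324} (2010); arXiv:1001.3977.

\bibitem{AS}
N. Andruskiewitsch, H.-J. Schneider,
\emph{Finite quantum groups and Cartan matrices},
Adv. Math. \textbf{154} (2000), 1--45.

\bibitem{CSY}
H. Chen, Y. Su, Y. Yang,
\emph{Generators and defining relations for nonsymmetrizable Kac-Moody algebras},
arXiv:2612.20953.

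\bibitem{F1}
X. Fang,
\emph{On defining ideals and differential algebras of Nichols algebras},
J. Algebra \textbf{346} (2011); arXiv:1104.0973.

\bibitem{F2}
X. Fang,
\emph{Non-symmetrizable quantum groups: defining ideals and specialization},
Publ. Res. Inst. Math. Sci. \textbf{50} (2014), 663--694.

\bibitem{F3}
X. Fang,
\emph{A Borel-Weil-Bott type theorem of quantum shuffle algebras},
arXiv:1208.5799.

\bibitem{GK}
O. Gabber, V. G. Kac,
\emph{On defining relations of certain infinite-dimensional Lie algebras},
Bull. Amer. Math. Soc. (N.S.) \textbf{5} (1981), 185--189.

\bibitem{HK}
I. Heckenberger, S. Kolb,
\emph{On the Bernstein-Gelfand-Gelfand resolution for Kac-Moody algebras and quantized enveloping algebras},
Transform. Groups \textbf{12} (2007); arXiv:math/0605460.

\bibitem{J}
J. C. Jantzen,
\emph{Lectures on quantum groups},
Graduate Studies in Mathematics 6, Amer. Math. Soc., 1996.

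\bibitem{K}
V. G. Kac,
\emph{Infinite dimensional Lie algebras},
third edition, Cambridge University Press, 1990.

\bibitem{L0}
G. Lusztig,
\emph{Quantum deformations of certain simple modules over enveloping algebras},
Adv. Math. \textbf{70} (1988), 237--249.

\bibitem{Lbook}
G. Lusztig,
\emph{Introduction to quantum groups},
Progress in Mathematics 110, Birkh\"auser, 1993.

\bibitem{R}
M. Rosso,
\emph{Quantum groups and quantum shuffles},
Invent. Math. \textbf{133} (1998), 399--416.

\bibitem{T}
T. Tanisaki,
\emph{Characters of integrable highest weight modules over a quantum group},
arXiv:1506.00826.

\end{thebibliography}
\end{document}
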